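\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\allowdisplaybreaks

\begin{document}
\title{The sharp Poincar\'e inequality for high-dimensional\\ $1$-symmetric convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
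\maketitle

\begin{abstract}
We find the optimal constant in the Kannan--Lov\'asz--Simonovits spectral gap inequality for high-dimensional convex bodies that are invariant under permutations and sign changes of the coordinates. This class contains all Orlicz balls, all Lorentz balls and their intersections. Above a universal dimension, the Poincar\'e constant of every such body is at most twice the variance of a coordinate, and cross-polytopes show that the factor $2$ cannot be lowered. We also prove that, uniformly over the class, the Poincar\'e constant is asymptotically equal to that of a single coordinate. For Orlicz balls it therefore converges to the Poincar\'e constant of the associated Gibbs measure. The proofs rest on an anisotropic Hardy inequality obtained from majorization.
\end{abstract}

\section{Introduction \& Main results}

Let $n\in\N$, let $K\subseteq\R^n$ be a convex body and let $X$ be uniformly distributed on $K$. The Poincar\'e constant $C_P(K)$ is the smallest number such that
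\begin{equation}\label{Eq_Poincare}
\Var[f(X)]\le C_P(K)\,\E|\nabla f(X)|^2
\end{equation}
for all smooth $f:\R^n\to\R$. Its reciprocal is the first non-zero Neumann eigenvalue of $K$. Linear functions show that $C_P(K)\ge\|\Cov(X)\|_{\rm op}$, and Kannan, Lov\'asz, and Simonovits \cite{KLS} conjectured that the reverse inequality holds up to a universal factor. This KLS conjecture is a statement about the concentration of all Lipschitz functions at once. The choice $f(x)=|x|^2$ leads to the thin-shell problem.

Much of the early evidence came from the unit balls of classical sequence spaces. The conjecture was confirmed for $\ell_p^n$-balls by Sodin \cite{Sodin} and by Lata{\l}a and Wojtaszczyk \cite{LW}. The Orlicz balls
\begin{equation}\label{Eq_Orlicz}
\mathbb B^{(n,V)}_R:=\Big\{x\in\R^n:\sum_{i=1}^nV(x_i)\le nR\Big\},
\end{equation}
where $R>0$ and $V:\R\to[0,\infty)$ is even, convex and vanishes only at $0$, were treated by Kolesnikov and E.~Milman \cite{KM} and by Barthe and Wolff \cite{BW}. These works give the order of magnitude of $C_P$. Far more is known about additive statistics $\sum_iW(X_i)$ on \eqref{Eq_Orlicz}. Continuing the study of intersections in \cite{SS,KP}, Fr\"uhwirth and Prochno \cite{FP} obtained a central limit theorem and sharp deviation formulas for such sums, in which every constant is expressed through one-dimensional Gibbs measures. They name the KLS conjecture as a motivation. It is natural to ask whether the same precision is possible for arbitrary functions, where an exponential change of measure is no longer available.

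The general theory has since advanced considerably. Mikulincer and Zadik \cite{MZ} proved the conjecture for unconditional log-concave measures, removing the logarithmic loss in \cite{K09}. The full conjecture was proved by Bizeul, Klartag, and Lehec \cite{BKL}, by Song and Zhang \cite{SZ}, and by Balasubramanian and Kasiviswanathan \cite{BK}. What remains is to find the optimal constant. The bound in \cite{BK} is $25$. E.~Milman \cite{M26} indicates how to lower it to $16$, and conjectures an inequality that would give $5$, matching an example of Bizeul. Sharp constants are known for special test functions, namely for $|x|^2$ by Chen and Klartag \cite{CK} and for quadratic forms by Letwin \cite{Let}. For arbitrary test functions, asymptotically exact values are known when the variables separate, as for product measures and rotation invariant measures \cite{BJM}.

In this article we solve the sharp problem in high dimensions for the unit balls of all spaces with a $1$-symmetric basis, where no such separation is available.

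\subsection{Main results}

We call a convex body $K\subseteq\R^n$ \emph{$1$-symmetric} if it is invariant under all permutations and all sign changes of the coordinates. In this case $\Cov(X)=\sigma_K^2\,\mathrm{Id}$, where $\sigma_K^2:=\E X_1^2$. The Poincar\'e constant of a probability measure, or of a random variable, is defined as in \eqref{Eq_Poincare}.

\begin{thmalpha}[Sharp KLS inequality]\label{ThmA}
There exists $n_0\in\N$ such that, for all $n\ge n_0$ and every $1$-symmetric convex body $K\subseteq\R^n$,
\[
C_P(K)\le 2\,\sigma_K^2 .
\]
For a sequence of $1$-symmetric convex bodies $K_n\subseteq\R^n$, we have $C_P(K_n)/\sigma_{K_n}^2\to2$ if and only if $X_1/\sigma_{K_n}$ converges in distribution to the Laplace law with density $2^{-1/2}e^{-\sqrt2|t|}$.
\end{thmalpha}

The first coordinate of the cross-polytope has density proportional to $(1-|t|)_+^{n-1}$. Hence the second assertion applies to it, and $2$ cannot be replaced by a smaller constant for any choice of $n_0$. Note that the inequality in Theorem \ref{ThmA} contains no error term.

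The next theorem identifies the Poincar\'e constant of each individual body. The KLS conjecture says that linear functions detect this constant up to a universal factor. For $1$-symmetric bodies, functions of one coordinate detect it up to a factor $1+o(1)$.

\begin{thmalpha}[Reduction to one dimension]\label{ThmB}
There exists a sequence $\varepsilon_n\to0$ such that every $1$-symmetric convex body $K\subseteq\R^n$ satisfies
\[
C_P(X_1)\le C_P(K)\le(1+\varepsilon_n)\,C_P(X_1).
\]
Moreover, if the first coordinates of $1$-symmetric convex bodies $K_n\subseteq\R^n$ converge in distribution to a non-degenerate law $\mu$, then $C_P(K_n)\to C_P(\mu)$.
\end{thmalpha}

For Orlicz balls this gives an equivalence of ensembles for the spectral gap.

\begin{cor}\label{Cor_Orlicz}
Let $V$ and $R$ be as in \eqref{Eq_Orlicz}. Let $\mu_\alpha$ be the Gibbs measure with density proportional to $e^{\alpha V}$, where $\alpha<0$ is determined by $\int V\,d\mu_\alpha=R$. Then
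\[
\lim_{n\to\infty}C_P\big(\mathbb B_R^{(n,V)}\big)=C_P(\mu_\alpha).
\]
\end{cor}

No smoothness or growth condition on $V$ is needed. We also obtain concentration with the optimal exponent for all Lipschitz functions.

\begin{cor}\label{Cor_Conc}
Let $n\ge n_0$, let $K\subseteq\R^n$ be a $1$-symmetric convex body and let $f:K\to\R$ be $1$-Lipschitz. Then
\[
\Pro\big[f(X)-\E f(X)\ge r\sigma_K\big]\le 8r\,e^{-\sqrt2\,r},\qquad r\ge1 .
\]
The constant $\sqrt2$ cannot be increased.
\end{cor}

\begin{rem}
The number $n_0$ comes from a compactness argument and is not explicit. We do not know whether Theorem \ref{ThmA} holds in every dimension, or for all unconditional bodies. Our method does not decide the optimal constant for general convex bodies.
\end{rem}

\begin{rem}
The proofs do not use the KLS theorem. The key observation is that a point remains in a $1$-symmetric body when one coordinate is decreased and the same amount is shared among smaller coordinates. If the amount is shared among a positive proportion of them, the Euclidean cost of this compensation is negligible. One-dimensional Hardy inequalities can therefore be lifted to $K$ almost without loss (Proposition \ref{Prop_Key}), and this gives Theorem \ref{ThmB}. To remove the error term, we show that an eigenfunction violating Theorem \ref{ThmA} would produce a one-dimensional function whose energy is too small to be compatible with the equation it satisfies.
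\end{rem}

\section{Notation and Preliminaries}

\subsection{Notation}

We write $|\cdot|$ for the Euclidean and Hilbert--Schmidt norms and $\|\cdot\|_1$ for the $\ell_1$-norm. Points of $\R^n$ are written as $x=(x_1,x')$, and $\nabla'$ is the gradient in $x'$. The letters $c,C$ denote positive universal constants that may change from line to line. We put $\lambda(K):=1/C_P(K)$ and $K_+:=K\cap[0,\infty)^n$. For $u\ge0$ let $\Ent u:=\E[u\log u]-\E u\log\E u$. For $\tau>0$ we set
\[
\cE_\tau(h):=\E(\partial_1h)^2+\tau\,\E|\nabla'h|^2 .
\]
A function on $K_+$ is called \emph{admissible} if it is $\mathcal C^1$ in a neighbourhood of $K_+$ and vanishes on $K_+\cap\{x_1=0\}$. A \emph{smooth body} has a $\mathcal C^\infty$ boundary with positive curvature. Sequences $(K_n)$ may be indexed by any infinite set of dimensions.

\subsection{Log-concave densities on the half-line}

Let $\cL$ be the set of non-increasing log-concave probability densities $\rho=e^{-U}$ on $[0,\infty)$. We denote by $a\in(0,\infty]$ the right endpoint of the support and by $U'$ the right derivative of $U$ on $[0,a)$. We put $\beta(\rho):=\sup U'$ if $a=\infty$, and $\beta(\rho):=\infty$ otherwise. Further, let
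\[
v(\rho):=\int t^2\rho(t)\,dt,\qquad \lambda(\rho):=\inf_{g(0)=0}\frac{\int g'^2\rho}{\int g^2\rho}.
\]
If $T$ is a symmetric random variable and $|T|$ has density $\rho$, then $\lambda(\rho)=1/C_P(T)$. This follows by testing odd functions, and from $\Var[g(T)]\le\E(g(T)-g(0))^2$.

The set $\{\rho\in\cL:v(\rho)=1\}$ is weakly compact. Weak convergence in $\cL$ implies convergence of all moments, and locally uniform convergence of $U$ in the interior of the limiting support. The functional $\lambda$ is upper semicontinuous, since it is enough to test functions $g$ with continuous, compactly supported derivative.

For $\lambda=\kappa^2>0$, let $g_\lambda$ solve $g''-U'g'+\lambda g=0$ on $[0,a)$ with $g(0)=0$ and $g'(0)=1$. We recall Sturm's criterion:
\begin{equation}\label{Eq_Sturm}
\lambda(\rho)\ge\lambda\quad\Longleftrightarrow\quad g_\lambda'>0\text{ on }[0,a).
\end{equation}
Indeed, as long as $g_\lambda'>0$, we can write $\alpha_\lambda:=g_\lambda'/g_\lambda=\kappa\cot\vartheta$, where $\vartheta\in[0,\pi/2)$ and
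\begin{equation}\label{Eq_Riccati}
\alpha_\lambda'=-\alpha_\lambda^2+U'\alpha_\lambda-\lambda,\qquad \vartheta'=\kappa-\tfrac12U'\sin2\vartheta,\qquad\vartheta(0)=0 .
\end{equation}
Expanding $\int(g'-\alpha_\lambda g)^2\rho\ge0$ proves one implication. If $g_\lambda'$ has a first zero $t_0<a$, the test function $g_\lambda(\min\{t,t_0\})$ proves the other. Since $\vartheta'\ge\kappa-\beta(\rho)/2$, we also obtain
\begin{equation}\label{Eq_beta}
\beta(\rho)\ge2\sqrt{\lambda(\rho)} .
\end{equation}

\subsection{Symmetric bodies \& Neumann eigenfunctions}\label{Sec_Neumann}

Let $K\subseteq\R^n$ be $1$-symmetric with $\sigma_K=1$. The density of $|X_1|$ belongs to $\cL$, and we call it the \emph{marginal} of $K$. If $x\in K$, averaging over permutations shows that $K$ contains the cube with half-side $\|x\|_1/n$. The Gaussian bound for the entropy gives $\vol_n(K)^{1/n}\le\sqrt{2\pi e}$. Hence, as in \cite{BN},
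\begin{equation}\label{Eq_l1}
\|x\|_1\le3n,\qquad x\in K .
\end{equation}

Every $1$-symmetric body is a Hausdorff limit of smooth $1$-symmetric bodies $K^{(j)}$, and $C_P(K)\le\liminf_jC_P(K^{(j)})$ by passing to the limit in \eqref{Eq_Poincare}. Suppose now that $K$ is smooth. For a smooth vector field $Y$ tangent to $\partial K$, integration by parts gives
\begin{equation}\label{Eq_Bochner}
\int_K\big[(\dv Y)^2-\tr\big((DY)^2\big)\big]=\int_{\partial K}\mathrm{II}(Y,Y)\ge0,
\end{equation}
where $\mathrm{II}$ is the second fundamental form. In particular, a Neumann eigenfunction $f$ with eigenvalue $\lambda(K)$ satisfies
\begin{equation}\label{Eq_Bochner_f}
\E|\nabla^2f|^2\le\lambda(K)\,\E|\nabla f|^2 .
\end{equation}
As observed by Klartag \cite{K09}, $f$ can be chosen odd in one coordinate. To see this, decompose the eigenspace according to parities. If $f$ is even in every coordinate, then each $\partial_jf$ has mean zero, and \eqref{Eq_Bochner_f} forces each non-zero $\partial_jf$ to be an eigenfunction as well.

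We may thus take $f$ odd in $x_1$. It is then the ground state on $K\cap\{x_1>0\}$ with a Dirichlet condition on $\{x_1=0\}$ and a Neumann condition elsewhere, so it is unique up to a factor. Consequently, we may assume that $f$ is positive for $x_1>0$ and even in $x_2,\dots,x_n$. We call it the \emph{odd ground state} of $K$. It is smooth up to the boundary.

\section{Proofs}

\subsection{Auxiliary results}

We begin with three lemmas in dimension one.

\begin{lem}\label{Lem_slope}
Let $\rho\in\cL$.

$(i)$ If $0<t\le a$, $\gamma>0$ and $U'\le\gamma$ on $[0,t)$, then $v(\rho)\ge2/(\gamma^2+9t^{-2})$.

$(ii)$ There is a universal $L_0$ such that, if $v(\rho)=1$, then $U'(t)\ge\sqrt2-e^{-t}$ for $L_0\le t<a$.
\end{lem}

\begin{proof}
Under the assumption of $(i)$, $\rho$ stochastically dominates the density proportional to $e^{-\gamma s}$ on $[0,t]$. Therefore, with $q:=\gamma t$,
\begin{equation}\label{Eq_trunc}
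\gamma^2v(\rho)\ge2-\frac{q(q+2)}{e^q-1}.
\end{equation}
The right-hand side is at least $2q^2/(q^2+9)$ if and only if $e^q-1\ge q+q^2/2+q^3/9+q^4/18$. This holds because $q^3/18+q^5/120\ge q^4/72$, and $(i)$ follows.

If $v(\rho)=1$ and $t\ge6$, then $(i)$ gives $\gamma:=U'(t)\ge1.3$. If moreover $\gamma\le\sqrt2$, then \eqref{Eq_trunc} yields $2-\gamma^2\le Ct^2e^{-1.3t}$. This proves $(ii)$.
\end{proof}

The next lemma is the one-dimensional form of Theorem \ref{ThmA}. The reduction in its proof follows the method of degrees of freedom from \cite{FG,MNT}.

\begin{lem}\label{Lem_1D}
If $\rho\in\cL$ and $v(\rho)=1$, then $\lambda(\rho)\ge1/2$. Equality holds if and only if $\rho(t)=\sqrt2e^{-\sqrt2t}$.
\end{lem}

\begin{proof}
We first show that every $\rho\in\cL$ supported in a bounded interval $[0,a]$ satisfies
\begin{equation}\label{Eq_1D_quant}
\lambda(\rho)\ge\frac1{2v}+\frac c{a^2},\qquad v:=v(\rho).
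\end{equation}

\emph{Step 1: reduction.} Fix $a$, $v$ and a Lipschitz test function. The corresponding inequality is linear in $\rho$. The densities in $\cL$ supported in $[0,a]$ with second moment $v$ are monotone and uniformly bounded, so they form a compact subset of $L^2$. Among the densities for which the inequality is worst, choose one with the largest $L^2$-norm. It is not the midpoint of two other densities in this set.

Suppose that its slope $U'$ takes two values $0<\gamma_1<\gamma_2$. Let $h_i(t):=\int_0^t\min\{U',\gamma_i\}$. The functions $1,h_1,h_2$ are linearly independent on the support, so some non-zero combination $h$ satisfies $\int h\rho=\int t^2h\rho=0$. There is a constant $A$ with $|h'|\le AU'$ and, as measures, $|h''|\le AU''$. Hence $\rho(1\pm\varepsilon h)\in\cL$ for small $\varepsilon$, which is a contradiction.

By scaling, it is therefore enough to prove \eqref{Eq_1D_quant} when $\rho$ is proportional to $e^{-(t-p)_+}$ on $[0,a]$, where $a=p+q$ and $p,q\ge0$. With $m_k:=\int_0^qt^ke^{-t}dt$, we then have
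\[
(p+m_0)\,v=\tfrac13p^3+m_0p^2+2m_1p+m_2 .
\]

\emph{Step 2: $q\le3$.} The bound $g(t)^2\le\int_0^t\rho^{-1}\cdot\int g'^2\rho$ gives
\[
\frac1{\lambda(\rho)}\le T:=\int_0^a\frac1{\rho(t)}\int_t^a\rho(s)\,ds\,dt=\tfrac12p^2+m_0p+q-m_0 .
\]
Put $F_1:=4m_1-m_0^2-(q-m_0)$ and $F_2:=2m_2-m_0(q-m_0)$. Then
\[
(p+m_0)(2v-T)=\tfrac16p^3+\tfrac12m_0p^2+F_1p+F_2 .
\]
As functions of $q$, these satisfy $e^qF_2'=H$ and $e^qF_1'=H'$, where $H(q):=2q^2-q+3-e^q-2e^{-q}$. We have $H(0)=H'(0)=0$ and $H''(0)=1$, and $H''$ is concave. Thus $F_1$ and $F_2$ start at $0$, increase and then decrease. Since $F_1(3)>0.25$, $F_2(3)>0.35$ and $F_2\sim q^3/6$ at $0$, we get $F_1\ge0$ and $F_2\ge cq^3$ on $[0,3]$. So $2v-T\ge ca^2$, and \eqref{Eq_1D_quant} follows because $v\le a^2$.

\emph{Step 3: $q\ge3$.} We claim that
\[
\lambda(\rho)\ge\kappa^2:=\min\Big\{\frac1{2p+p^2/2},\ \frac14+\frac{\pi^2}{4q^2}\Big\}.
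\]
Let $g=g_{\kappa^2}$. On $[0,p]$ we have $g(t)=\sin(\kappa t)/\kappa$, and $\kappa p<\sqrt2$. The inequality $\tan y\le y/(1-y^2/2)$ for $0\le y<\sqrt2$ gives $2\kappa\tan(\kappa p)\le1$. Hence $g''(p+)=g'(p)-\kappa^2g(p)\ge g'(p)/2$. On $[p,a]$, the function $\psi:=e^{-t/2}g'$ thus satisfies
\[
\psi''=-(\kappa^2-\tfrac14)\psi,\qquad\psi(p)>0,\qquad\psi'(p+)\ge0 .
\]
It stays positive on $[p,a)$, and \eqref{Eq_Sturm} proves the claim.

Now $0.95\le m_0\le1$, $m_1\ge0.8$ and $m_2\ge1$, so
\[
(p+m_0)\big(v-p-\tfrac14p^2\big)\ge\tfrac1{12}p^3-0.29p^2+0.6p+1\ge c(1+p)^3 .
\]
Thus the first entry of the minimum is at least $(1+c)/(2v)$. By Lemma \ref{Lem_slope}$(i)$, $1/(2v)\le\frac14+\frac9{4q^2}$. As $\pi^2>9$, this completes the proof of \eqref{Eq_1D_quant}.

\emph{Step 4: unbounded support.} Let $v(\rho)=1$ and $a=\infty$. Truncation does not increase the second moment. Hence \eqref{Eq_1D_quant} and \eqref{Eq_Sturm} show that, for every $r>0$,
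\begin{equation}\label{Eq_positive}
g'_{1/2+\varepsilon}>0\text{ on }[0,r),\qquad\text{whenever }0\le\varepsilon\le c/r^2 .
\end{equation}
In particular $\lambda(\rho)\ge1/2$. For the exponential density, equality follows from \eqref{Eq_beta}.

Suppose that $\lambda(\rho)=1/2$ for another density. Then $\beta(\rho)>\sqrt2$, since otherwise $\rho$ would strictly dominate the exponential density and have a larger second moment. Choose $L,\delta>0$ with $U'\ge\sqrt2+\delta$ on $[L,\infty)$. Let $r$ be large and $\varepsilon:=c/r^2$. If $\alpha_{1/2+\varepsilon}\ge1/\sqrt2$ at a point of $[L,r)$, then by \eqref{Eq_Riccati} this persists forever, and $\lambda(\rho)\ge1/2+\varepsilon$. So $0<\alpha_{1/2+\varepsilon}<1/\sqrt2$ on $[L,r)$. Letting $r\to\infty$, we find $\alpha_{1/2}\le1/\sqrt2$ on $[L,\infty)$.

By Sturm comparison, $d:=\alpha_{1/2}-\alpha_{1/2+\varepsilon}$ is non-negative. On $[L,r)$ it satisfies $d\le1/\sqrt2$ and
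\[
d'=(U'-\alpha_{1/2}-\alpha_{1/2+\varepsilon})\,d+\varepsilon\ge\delta d+\varepsilon .
\]
Thus $cr^{-2}(e^{\delta(r-L)}-1)\le\delta/\sqrt2$, which is false for large $r$.
\end{proof}

We shall need a solution of the Riccati equation in which the slope $U'(t)$ is replaced by finitely many averages taken to the left of $t$.

\begin{lem}\label{Lem_drift}
Let $\rho\in\cL$ and $0<\lambda<\lambda(\rho)$. Then there exist
\begin{itemize}
\item a non-negative $\alpha\in\mathcal C^1[0,\infty)$ with $\alpha$ and $\alpha'$ bounded,
\item a smooth partition of unity $\zeta_0,\dots,\zeta_m$ on $[0,\infty)$ with bounded derivatives,
\item non-negative $\varphi_1,\dots,\varphi_m\in\mathcal C_c^\infty(0,\infty)$ with $\int\varphi_l\rho=1$ and $\max\supp\varphi_l<\min\supp\zeta_l$,
\end{itemize}
such that, with $B_l:=\int\varphi_l'\rho$,
\[
-\alpha'+\alpha\sum_{l=1}^m\zeta_lB_l-\alpha^2\ge\lambda\qquad\text{on }[0,\infty).
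\]
\end{lem}

\begin{proof}
Let $A(t)$ be the supremum of $\int\varphi'\rho$ over all non-negative $\varphi\in\mathcal C_c^\infty(0,t)$ with $\int\varphi\rho=1$. Integration by parts gives $A(t)=U'(t-)$ for $0<t\le a$. For $t>a$ we have $A(t)=\infty$, since for any $N$ one can arrange that $\varphi'\ge N\varphi$ on $[0,a]$.

Let $\kappa:=\sqrt\lambda<\kappa_2<\kappa_1:=\sqrt{\lambda(\rho)}$, $r:=\kappa_2/\kappa_1$ and $\eta:=(1-r)\pi/4$. Let $\vartheta_1$ be the angle in \eqref{Eq_Riccati} for $\kappa_1$. The function $\vartheta_2:=r\vartheta_1+\eta$ takes values in $[\eta,\pi/2-\eta]$ and is at least as close to $\pi/4$ as $\vartheta_1$. Hence
\[
\vartheta_2'\ge\kappa_2-\tfrac12rU'\sin2\vartheta_2\qquad\text{almost everywhere on }[0,a).
\]
We define a bounded function $B_*$ and numbers $L_*,M,\vartheta_*$ as follows.
\begin{itemize}
\item If $a=\infty$, the boundedness of $\vartheta_2$ gives a point $L>0$ with $\frac12rU'(L)\sin2\vartheta_2(L)>\kappa$. Put $L_*:=L$, $M:=rU'(L)$ and $\vartheta_*:=\vartheta_2(L)$.
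\item If $a<\infty$, choose $0<L<a$ with $\kappa(a-L)<\eta/2$. Put $L_*:=a$ and $\vartheta_*:=(\pi-\eta)/2$, and choose $M$ with $\frac12M\sin2\vartheta_*>\kappa$.
\end{itemize}
In both cases let $B_*:=rU'$ on $[0,L)$, $B_*:=M$ on $(L_*,\infty)$ and $B_*:=0$ elsewhere on $\R$. Consider the equation
\begin{equation}\label{Eq_theta}
\vartheta'=\kappa-\tfrac12B\sin2\vartheta,\qquad\vartheta(0)=\eta/2 .
\end{equation}
For $B=B_*$, comparison with $\vartheta_2$ shows that $\vartheta<\pi/2$ on $[0,L_*]$ and $\vartheta(L_*)<\vartheta_*$.

Now let $B(t)$ be the average of $B_*$ over $[t-2\varepsilon,t-\varepsilon]$. This function is continuous, equals $M$ on $[L_*+2\varepsilon,\infty)$, and satisfies $B<A$ on $\supp B$. Moreover, $B-B_*\to0$ in $L^1$ as $\varepsilon\to0$. For small $\varepsilon$, the solution of \eqref{Eq_theta} therefore stays below $\pi/2$ up to time $L_*+2\varepsilon$, and is below $\vartheta_*$ at that time. It cannot cross $\vartheta_*$ later, since $\frac12M\sin2\vartheta_*>\kappa$. It is bounded away from $0$, since $\vartheta'\ge\kappa-\|B\|_\infty\vartheta$. Thus $\alpha:=\kappa\cot\vartheta$ has the required bounds and solves $-\alpha'+B\alpha-\alpha^2=\lambda$.

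Every point of $\supp B$ has a neighbourhood on which $B\le\int\varphi'\rho$ for some $\varphi$ supported strictly to the left of that neighbourhood. Since $B$ is eventually constant, finitely many such neighbourhoods cover $\supp B$, one of them a half-line. Take a partition of unity subordinate to these sets and to the complement of $\supp B$, the latter corresponding to $\zeta_0$.
\end{proof}

We turn to high dimensions. The next lemma provides two large deviation estimates. We prove them by comparing the spacings of the order statistics with independent exponential variables. The comparison is modelled on R\'enyi's representation, which was used for Lorentz balls in \cite{KPS}.

\begin{lem}\label{Lem_LD}
Let $K_n\subseteq\R^n$ be $1$-symmetric with $\sigma_{K_n}=1$, and assume that the marginals converge weakly to $\rho$. Let $X$ be uniform on $(K_n)_+$.

$(i)$ For every bounded Lipschitz function $\psi$ and every $\delta>0$ there is $c_1>0$ such that, for large $n$,
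\[
\Pro\Big[\Big|\frac1n\sum_{i=1}^n\psi(X_i)-\int\psi\rho\Big|>\delta\Big]\le e^{-c_1n}.
\]

$(ii)$ For $0<s<\beta(\rho)$ we have $\E\,e^{s(X_1+|X'|)}\le e^{o(n)}$.
\end{lem}

\begin{proof}
Let $Y_1\ge\dots\ge Y_n$ be the ordered coordinates of $X$, let $Y_{n+1}:=0$, and put $D_i:=Y_i-Y_{i+1}$. The vector $D$ is uniform on a convex body $P\subseteq[0,\infty)^n$. Let $d$ maximize $\prod_id_i$ over $P$, and let $y\in K_n$ be given by $y_k:=\sum_{i\ge k}d_i$. By maximality,
\begin{equation}\label{Eq_simplex}
\sum_{i=1}^nD_i/d_i\le n\qquad\text{on }P .
\end{equation}
Write $1/d_i=w_1+\dots+w_i$. Since $y_1>\dots>y_n>0$, \eqref{Eq_simplex} says that $y$ is a local, and hence a global, maximizer of $\langle w,\cdot\rangle$ on $K_n$. By symmetry, $w_1\ge\dots\ge w_n\ge0$. Thus $d_i$ is non-increasing and $id_i$ is non-decreasing in $i$. By \eqref{Eq_l1}, $\sum_iid_i=\|y\|_1\le3n$. It follows that $id_i\le nd_n\le6$ for all $i$.

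Fix $\varepsilon>0$ and split $\{1,\dots,n\}$ into $O_\varepsilon(\log n)$ blocks by cutting at the powers of $1+\varepsilon$. On a block $I$, we have $d_i\le(1+\varepsilon)d_I$, where $d_I:=\min_Id_i$. Consider the non-negative vectors $z$ such that
\[
\sum_{i\in I,\,i\ge k}z_i\le d_I\cdot\#\{i\in I:i\ge k\}\qquad\text{for every block $I$ and every $k\in I$.}
\]
They belong to $P$, because the point with spacings $z$ is dominated by $y$ in each coordinate. Let $|I|=m$. By the cycle lemma, every point of the simplex $\{\sum_Iz_i\le md_I\}$ has a cyclic shift that satisfies the conditions for $I$. This block therefore contributes a volume of at least $d_I^mm^{m-1}/m!\ge d_I^me^{m-1}m^{-3/2}$. Since $\varepsilon$ is arbitrary, $\vol_n(P)\ge e^{n-o(n)}\prod_id_i$.

Together with \eqref{Eq_simplex}, this shows that the density of $D$ is at most $e^{o(n)}$ times the density of $(d_iE_i)_{i\le n}$, where $E_1,\dots,E_n$ are independent standard exponential variables.

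For fixed $\eta,\delta>0$, Bernstein's inequality and $d_i\le6/i$ now show that $\max_{k\ge\eta n}|Y_k-y_k|>\delta$ has exponentially small probability. Hence $\frac1n\sum_i\psi(X_i)$ concentrates at exponential speed around $\frac1n\sum_i\psi(y_i)$. Its expectation tends to $\int\psi\rho$. This proves $(i)$, and also shows that the empirical measure of $y$ converges weakly to $\rho$.

For $(ii)$, define $Q(\eta)$ by $\int_{Q(\eta)}^\infty\rho=\eta$, and let $k:=\lfloor\eta n\rfloor$ with $\eta<1/2$. Then
\[
kd_k\log2\le\sum_{i=k}^{2k-1}d_i=y_k-y_{2k}\longrightarrow Q(\eta)-Q(2\eta)=\int_\eta^{2\eta}\frac{du}{\rho(Q(u))}.
\]
As $u\to0$, we have $u/\rho(Q(u))\to1/\beta(\rho)$. Fix $s<s'<\beta(\rho)$. For all small $\eta$ and all large $n$, we obtain $id_i\le1/s'$ for $i\le k$. By \eqref{Eq_l1}, $Y_{k+1}\le3/\eta$, so
\[
X_1+|X'|\le\sum_{i=1}^n(X_i-Y_{k+1})_++(1+\sqrt n)Y_{k+1}\le\sum_{i=1}^kiD_i+\frac{6\sqrt n}\eta .
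\]
The expectation in $(ii)$ is thus at most $e^{o(n)}(1-s/s')^{-\eta n}$. It remains to let $\eta\to0$.
\end{proof}

The last lemma of this subsection is a standard infinitesimal form of the Pr\'ekopa--Leindler inequality; compare \cite{BL00}.

\begin{lem}\label{Lem_PL}
Let $K\subseteq\R^n$ be $1$-symmetric with $\sigma_K=1$, and let $X$ be uniform on $K_+$. Every $\mathcal C^1$ function $u\ge0$ satisfies
\[
\Ent u\le\E\big[\langle X,\nabla u\rangle+\sqrt{2n}\,|\nabla u|\big]+\log2\cdot\E u .
\]
\end{lem}

\begin{proof}
We may assume that $u>0$. The set $S:=\{y\in K_+:|y|\le\sqrt{2n}\}$ has probability at least $1/2$. Let $u_t(z)$ be the supremum of $u(x)^{1-t}$ over all representations $z=(1-t)x+ty$ with $x\in K_+$ and $y\in S$, and let $u_t(z):=0$ if there is none. The Pr\'ekopa--Leindler inequality gives $\E u_t\ge2^{-t}(\E u)^{1-t}$. Uniformly on $K_+$,
\[
u_t(z)\le u+t\big(-u\log u+\langle z,\nabla u\rangle+\sqrt{2n}\,|\nabla u|\big)+o(t).
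\]
Comparing the first-order terms as $t\downarrow0$ proves the claim.
\end{proof}

\subsection{Establishing an anisotropic Hardy inequality}

In this subsection, expectations refer to the uniform distribution on $K_+$. The following lemma is the analytic form of the majorization property described in the introduction.

\begin{lem}\label{Lem_field}
Let $K\subseteq\R^n$ be $1$-symmetric and let
\[
\xi=b_1e_1+\sum_{j=2}^nb_j(e_1-e_j),
\]
where the $b_j$ are non-negative Lipschitz functions on $K_+$. Assume that, for $j\ge2$, $b_j(x)=0$ unless $0<x_j<x_1$. Then, for all $\tau>0$ and all admissible $h$,
\[
\E\big[h^2\big(-\dv\xi-\xi_1^2-\tau^{-1}|\xi'|^2\big)\big]\le\cE_\tau(h).
\]
\end{lem}

\begin{proof}
Let $\nu$ be an outer normal of $K$ at a boundary point $x$ with positive coordinates. Changing the sign of $x_1$ shows that $\nu_1\ge0$. Exchanging $x_1$ and $x_j$ shows that $(\nu_1-\nu_j)(x_1-x_j)\ge0$. Hence $\langle\xi,\nu\rangle\ge0$ at $x$. Moreover, $h=0$ on $\{x_1=0\}$, and $\xi_j=0$ on $\{x_j=0\}$ for $j\ge2$. The divergence theorem gives $\E\dv(h^2\xi)\ge0$. Therefore
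\[
-\E[h^2\dv\xi]\le2\,\E[h\langle\xi,\nabla h\rangle]\le\E\big[h^2(\xi_1^2+\tau^{-1}|\xi'|^2)\big]+\cE_\tau(h).\qedhere
\]
\end{proof}

A first choice of $\xi$ gives a bound with a poor constant, which needs no information on the marginal.

\begin{lem}\label{Lem_crude}
There is a universal $c_0\in(0,1)$ with the following property. If $n\ge2$ and $K\subseteq\{x\in\R^n:\|x\|_1\le4(n-1)\}$ is $1$-symmetric, then $c_0\,\E h^2\le\cE_{1/n}(h)$ for all admissible $h$.
\end{lem}

\begin{proof}
Let $\varphi(t):=t(1-t/32)_+^2$ and $\chi(t):=\min\{(t-32)_+,1\}$, and put
\[
\xi:=5\varepsilon(33-x_1)_+\,e_1+\frac{\varepsilon\chi(x_1)}{n-1}\sum_{j=2}^n\varphi(x_j)(e_1-e_j).
\]
We have $0\le\varphi(t)\le\min\{t,32\}$ and $\varphi'(t)\ge1-t/8$. On $K_+$, the average of $\varphi(x_j)$ over $j\ge2$ is thus at most $4$, and the average of $\varphi'(x_j)$ is at least $1/2$. It follows that $-\dv\xi\ge\varepsilon/2$, $0\le\xi_1\le169\varepsilon$ and $n|\xi'|^2\le256\varepsilon^2$. Now apply Lemma \ref{Lem_field} with $\tau=1/n$ and $\varepsilon=10^{-5}$.
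\end{proof}

We come to the main tool. It has the optimal constant and still leaves a fixed part of the transversal energy unused.

\begin{proposition}\label{Prop_Key}
There is a universal $\theta\in(0,1)$ with the following property. Let $K_n\subseteq\R^n$ be $1$-symmetric with $\sigma_{K_n}=1$, assume that the marginals converge weakly to $\rho$, and let $0<\lambda<\lambda(\rho)$. Then, for all large $n$ and all admissible $h$ on $(K_n)_+$,
\[
\lambda\,\E h^2\le\cE_\theta(h).
\]
\end{proposition}

\begin{proof}
Let $\theta:=(1+c_0/4)^{-1}\ge2/3$, and fix $\lambda_1$ with $\lambda<\lambda_1<\lambda(\rho)\le1$. We prove
\begin{equation}\label{Eq_local}
\lambda_1\E h^2\le\cE_\theta(h)
\end{equation}
for functions supported in each of three overlapping regions, and then combine the estimates.

Apply Lemma \ref{Lem_drift} with a parameter $\lambda_2\in(\lambda_1,\lambda(\rho))$, and put
\[
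S_l:=\frac1n\sum_{j=2}^n\varphi_l(x_j),\qquad T_l:=\frac1n\sum_{j=2}^n\varphi_l'(x_j),\qquad\Phi:=\sum_{l=1}^m\big[(S_l-1)^2+(T_l-B_l)^2\big].
\]

\emph{Step 1: typical configurations.} Lemma \ref{Lem_field} applies to
\[
\xi:=(\alpha\zeta_0)(x_1)\,e_1+\sum_{l=1}^m(\alpha\zeta_l)(x_1)\,\frac1n\sum_{j=2}^n\varphi_l(x_j)(e_1-e_j).
\]
We have $|\xi'|^2=O(1/n)$, $\xi_1=\alpha+\sum_{l\ge1}\alpha\zeta_l(S_l-1)$ and
\[
-\dv\xi=-\alpha'-\sum_{l=1}^m(\alpha\zeta_l)'(S_l-1)+\alpha\sum_{l=1}^m\zeta_lT_l .
\]
Thus $-\dv\xi-\xi_1^2-\theta^{-1}|\xi'|^2\ge\lambda_2-O(\sqrt\Phi+1/n)$, with constants independent of $n$ and $x$. We can therefore fix $\varepsilon>0$ such that, for large $n$, \eqref{Eq_local} holds for all admissible $h$ supported in $\{\Phi\le2\varepsilon\}$.

\emph{Step 2: atypical configurations.} Let $h$ be supported in $\mathcal A:=\{\Phi\ge\varepsilon\}$, and put $s:=2\sqrt{\lambda_1}$. By \eqref{Eq_beta}, $s<\beta(\rho)$. Lemma \ref{Lem_LD} and H\"older's inequality give a $\delta>0$ such that, for large $n$,
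\[
\E\big[e^{s(X_1+|X'|)}\mathbf 1_{\mathcal A}\big]\le e^{-2s\delta n}.
\]
For $u\ge0$ supported in $\mathcal A$, the variational formula for the entropy and Lemma \ref{Lem_PL} then yield
\[
\E\big[u\,\big(s(X_1+|X'|+2\delta n)-\log2\big)\big]\le\E\big[\langle X,\nabla u\rangle+\sqrt{2n}\,|\nabla u|\big].
\]
We take $u:=h^2/\omega$, where $\omega:=x_1+\sqrt{1+|x'|^2}+\delta n$. Note that $\langle x,\nabla\omega\rangle\ge0$ and $|\nabla\omega|\le2$. For large $n$, the spare term $s\delta n$ on the left absorbs the lower-order terms and the derivative of $\omega$. Put $\gamma:=(x_1+\sqrt{2n})/\omega$. For large $n$ we have $(|x'|+\sqrt{2n})/\omega\le1-\gamma$, and so
\[
s\,\E h^2\le2\,\E\big[|h|\big(\gamma|\partial_1h|+(1-\gamma)|\nabla'h|\big)\big].
\]
By the Cauchy--Schwarz inequality and convexity of the square,
\[
\lambda_1\E h^2\le\E\big[\gamma(\partial_1h)^2+(1-\gamma)|\nabla'h|^2\big].
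\]
If $h$ is supported in $\mathcal A\cap\{\gamma\ge1/3\}$, this implies \eqref{Eq_local}. If $h$ is supported in $\mathcal A\cap\{\gamma\le2/3\}$, we add one third of the inequality in Lemma \ref{Lem_crude}, which applies by \eqref{Eq_l1}. This gives
\[
(\lambda_1+c_0/3)\,\E h^2\le(1+1/n)\,\E|\nabla h|^2 .
\]
Since $\lambda_1\le1$, we again obtain \eqref{Eq_local} for large $n$.

\emph{Step 3: gluing.} Choose $\chi_1,\chi_2,\chi_3$ as fixed smooth functions of $(\Phi,\gamma)$, supported in the three regions, with $\sum_k\chi_k^2=1$. We have $|\nabla\Phi|=O(n^{-1/2})$ and $|\nabla\gamma|=O(n^{-1})$. Since $\sum_k\chi_k\nabla\chi_k=0$, the mixed terms cancel, and
\[
\lambda_1\E h^2\le\sum_{k=1}^3\cE_\theta(\chi_kh)\le\cE_\theta(h)+O(1/n)\,\E h^2 .\qedhere
\]
\end{proof}

\subsection{Proofs of the Theorems}

Expectations now refer to the whole body again. The inequalities of the previous subsection apply to smooth functions that are odd in $x_1$, by summing over the orthants. By symmetry, any other coordinate may play the role of $x_1$.

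\begin{proof}[Proof of Theorem \ref{ThmB}]
Let $K_n$ be $1$-symmetric with $\sigma_{K_n}=1$ and with marginals $\rho_n\to\rho$. Testing functions of $x_1$, and using upper semicontinuity, we get
\[
\lambda(K_n)\le\lambda(\rho_n)\le\lambda(\rho)+o(1).
\]
By Section \ref{Sec_Neumann}, there are smooth $1$-symmetric bodies $\tilde K_n$ with $\sigma_{\tilde K_n}=1$ and $\lambda(\tilde K_n)\le\lambda(K_n)+1/n$, whose marginals also converge to $\rho$. Proposition \ref{Prop_Key}, applied to their odd ground states, gives $\lambda(\tilde K_n)\ge\lambda(\rho)-o(1)$.

Hence $\lambda(K_n)$ and $\lambda(\rho_n)$ both converge to $\lambda(\rho)$, which is positive by Lemma \ref{Lem_1D}. After scaling, this is the second assertion. The first follows from it by compactness of $\{\rho\in\cL:v(\rho)=1\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
The statement about sequences follows from Theorem \ref{ThmB}, Lemma \ref{Lem_1D} and compactness. By approximation, it suffices to prove the inequality for smooth bodies.

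Suppose that it fails in infinitely many dimensions. Then there are smooth $1$-symmetric bodies $K_n$ with $\sigma_{K_n}=1$ and $\lambda_n:=\lambda(K_n)\le1/2$. By Theorem \ref{ThmB} and Lemma \ref{Lem_1D}, $\lambda_n\to1/2$, and the marginals $\rho_n=e^{-U_n}$ converge to $\sqrt2e^{-\sqrt2t}$. By convexity, $U_n'(t)\to\sqrt2$ for every $t>0$. Let $a_n$ be the right endpoint of the support of $\rho_n$, and let $f$ be the odd ground state of $K_n$. Since $\E\,\partial_1f=\lambda_n\E[X_1f]>0$, we may normalize $f$ by
\[
\E\,\partial_1f=1 .
\]
The $L^2$-norm of $f$ may then be very large. All bounds below are independent of it, and $n$ is assumed to be large.

\emph{Step 1: the transversal energy is bounded.} For $j\ge2$, the function $h_j:=\partial_jf$ is odd both in $x_1$ and in $x_j$. We apply Proposition \ref{Prop_Key} to $h_j$ with $\lambda:=\frac12-\frac12(1-\theta)c_0$. To this we add $1-\theta$ times the inequality of Lemma \ref{Lem_crude} in the direction $x_j$. The result is
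\[
(\tfrac12+c)\,\E h_j^2\le\E|\nabla h_j|^2 .
\]
The Poincar\'e inequality gives $\E|\nabla\partial_1f|^2\ge\lambda_n(\E(\partial_1f)^2-1)$. Subtracting this from \eqref{Eq_Bochner_f}, we find $\sum_{j\ge2}\E|\nabla h_j|^2\le\frac12(1+\E|\nabla'f|^2)$. Consequently,
\begin{equation}\label{Eq_transversal}
\E|\nabla'f|^2\le C\qquad\text{and}\qquad\E|\partial_1\nabla'f|^2\le C .
\end{equation}

\emph{Step 2: averaging over sections.} For $|t|<a_n$, write $\E_t:=\E[\,\cdot\mid X_1=t]$ and put
\[
g(t):=\E_tf,\qquad s(t):=\E_t\,\partial_1f,\qquad G(t):=\E_t|\nabla'f|^2 .
\]
Then $g(0)=0$, and $s$ is even and bounded with $\int s\rho_n=1$. Testing the eigenvalue equation against functions of $x_1$ gives $(s\rho_n)'=-\lambda_ng\rho_n$. Setting $e:=g'-s$, we obtain the system
\begin{equation}\label{Eq_system}
s'=U_n's-\lambda_ng,\qquad g'=s+e .
\end{equation}
We claim that
\begin{equation}\label{Eq_error}
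e^2\le C\,U_n''\,G .
\end{equation}

To prove this we use the local approach to Pr\'ekopa's theorem; see \cite{BBN}. On each section $\{x':(t,x')\in K_n\}$, let $u(t,\cdot)$ be the mean-zero function with constant Laplacian whose Neumann data make $(1,\nabla'u)$ tangent to $\partial K_n$. The sections form a smooth family of smooth bodies, so $u$ is smooth. By uniqueness, it is even in each of $x_2,\dots,x_n$. The transport formula for moving domains gives
\[
\dv_{x'}\nabla'u=-U_n'(t)\qquad\text{and}\qquad e=\E_t\langle\nabla'u,\nabla'f\rangle .
\]
For $\phi\in\mathcal C_c^\infty(0,a_n)$, apply \eqref{Eq_Bochner} to $Y:=\phi(x_1)(1,\nabla'u)$. The matrix $DY$ is block triangular, so
\[
\int\big(\phi'^2+\phi^2\,\E_t|\nabla'\nabla'u|^2\big)\rho_n\le\int(\phi'-U_n'\phi)^2\rho_n=\int(\phi'^2+U_n''\phi^2)\rho_n .
\]
Hence $\E_t|\nabla'\nabla'u|^2\le U_n''(t)$. The sections are $1$-symmetric in $\R^{n-1}$, and for $n\ge8$ they satisfy the hypothesis of Lemma \ref{Lem_crude} by \eqref{Eq_l1}. As $\partial_ju$ is odd in $x_j$, that lemma gives $c_0\,\E_t|\nabla'u|^2\le U_n''(t)$. The Cauchy--Schwarz inequality now proves \eqref{Eq_error}.

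\emph{Step 3: an upper bound for the energy of $s$.} Differentiating \eqref{Eq_system} and using \eqref{Eq_error}, we get
\[
-\frac{s\,(s'\rho_n)'}{\rho_n}=\lambda_ns^2+\lambda_nse-U_n''s^2\le\tfrac12s^2+CG .
\]
Let $\chi$ be a cut-off function that equals $1$ on $[0,a_n-2\eta]$, vanishes beyond $a_n-\eta$, and is linear in between. Multiply by $\chi^2\rho_n$ and integrate, using $s'(0)=0$ and \eqref{Eq_transversal}. This yields
\[
\int\big((\chi s)'\big)^2\rho_n\le\tfrac12\int s^2\rho_n+C+\int\chi'^2s^2\rho_n .
\]
The last term tends to $0$ with $\eta$, because $s$ is bounded and $\rho_n(t)=O((a_n-t)^{(n-1)/2})$. Therefore
\begin{equation}\label{Eq_upper}
\int_0^{a_n}\big(s'^2-\tfrac12s^2\big)\rho_n\le C .
\end{equation}

\emph{Step 4: the local shape of $s$.} Fix $L>1$. For large $n$, $\rho_n$ is bounded below on $[0,L]$, uniformly in $n$. The sections of $K_n$ shrink as $t$ grows, and $\nabla'f(0,x')=0$. Integrating $\partial_1\nabla'f$ along the first coordinate and using \eqref{Eq_transversal}, we thus get $G(t)\le Ct$ on $[0,1]$. For $0<\delta<1$, \eqref{Eq_error} and the Cauchy--Schwarz inequality give
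\[
\int_0^L|e|\le C\delta\sqrt{U_n'(\delta)}+C_L\sqrt{U_n'(L)-U_n'(\delta)},
\]
where $C_L$ depends only on $L$. Letting $n\to\infty$ and then $\delta\to0$ shows that $\int_0^L|e|\to0$.

On $(0,L]$, the coefficients in \eqref{Eq_system} are uniformly bounded and converge pointwise. The limiting system is $s'=\sqrt2s-g/2$, $g'=s$. Its solution with initial value $(s,g)=(1,0)$ is
\[
s_*(t)=\Big(1+\frac t{\sqrt2}\Big)e^{t/\sqrt2},\qquad g_*(t)=te^{t/\sqrt2}.
\]
By Gronwall's inequality,
\begin{equation}\label{Eq_shape}
s=s(0)s_*+o(1+|s(0)|)\qquad\text{and}\qquad s'=s(0)s_*'+o(1+|s(0)|),
\end{equation}
where the first relation holds uniformly on $[0,L]$ and the second in $L^2[0,L]$.

\emph{Step 5: a lower bound for the energy of $s$.} Let $k(t):=\frac1{\sqrt2}+\frac1{2t}$. If $L$ exceeds a universal constant, then Lemma \ref{Lem_slope}$(ii)$ gives
\[
-k'+kU_n'-k^2-\frac12\ge\frac1{4t^2}-ke^{-t}\ge\frac1{8t^2},\qquad L\le t<a_n .
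\]
We expand $\int_L^{a_n}(s'-ks)^2\rho_n\ge0$ and integrate by parts. With $N:=\int_L^{a_n}t^{-2}s^2\rho_n$, this gives
\[
\int_L^{a_n}\big(s'^2-\tfrac12s^2\big)\rho_n\ge\frac N8-k(L)s(L)^2\rho_n(L).
\]
For the limiting density $\rho(t)=\sqrt2e^{-\sqrt2t}$, a direct computation shows that
\[
\int_0^L\big(s_*'^2-\tfrac12s_*^2\big)\rho-k(L)s_*(L)^2\rho(L)=\frac{\sqrt2}4L-2-\frac1{\sqrt2L}\ge\frac L3
\]
for large $L$. Combining these two facts with \eqref{Eq_shape} and \eqref{Eq_upper}, we obtain, for every large $L$ and all $n\ge n(L)$,
\[
\frac L4\,s(0)^2+\frac N8\le C,
\]
where $C$ does not depend on $L$. Finally, $\int_0^\infty s_*\rho=4$. By \eqref{Eq_shape} and the Cauchy--Schwarz inequality,
\[
1=\int s\rho_n\le4|s(0)|+o(1)+\Big(N\int_L^\infty t^2\rho_n\Big)^{1/2}\le\frac C{\sqrt L}+C\Big(\int_L^\infty t^2\rho\Big)^{1/2}+o(1).
\]
Letting $n\to\infty$ and then $L\to\infty$ gives a contradiction.
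\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor_Orlicz}]
The first coordinate of a uniform point in $\mathbb B_R^{(n,V)}$ converges in distribution to $\mu_\alpha$; see \cite{BW,JP}. The claim is therefore a special case of Theorem \ref{ThmB}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor_Conc}]
We may assume that $\sigma_K=1$. Bobkov and Ledoux \cite[Proposition 4.1]{BL97} proved that a Poincar\'e inequality with constant $1/\lambda$ implies
\[
\E\,e^{t(f-\E f)}\le\frac{2\sqrt\lambda+t}{2\sqrt\lambda-t},\qquad0\le t<2\sqrt\lambda,
\]
for every bounded $1$-Lipschitz function $f$. Take $\lambda=1/2$ and $t=\sqrt2-1/r$, and apply Markov's inequality. The choice $f(x)=x_1$ on cross-polytopes of growing dimension shows that the exponent is optimal.
\end{proof}

\end{document}
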